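\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbf N}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Projectivity of continuous fields and paracompactness]
{Left projective $C^*$-algebras, continuous fields and paracompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $C^*$-algebra defined by a locally trivial continuous
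field of non-zero $\sigma$-unital $C^*$-algebras over a locally compact
Hausdorff space $\Omega$ is left projective if and only if $\Omega$ is
paracompact. This removes both the dimension hypothesis and the hypothesis
on trivializing covers from a theorem of Cushing and Lykova, and we obtain
the optimal projectivity constant $1$. For locally trivial fields of
arbitrary $C^*$-algebras over a paracompact space, the constant is the
supremum of the constants of the fibres. A non-zero $C^*$-algebra has
constant $1$ exactly when it is para-unital, and a $C^*$-algebra on a
separable Hilbert space is left projective exactly when it is
$\sigma$-unital. We also determine which base spaces occur when local
triviality or $\sigma$-unitality of the fibres is dropped.
\end{abstract}

\maketitle

\section{Introduction}

Left projectivity of a Banach algebra $A$ amounts to the vanishing of the
continuous Hochschild cohomology group $\HH^2(A,X)$ for all Banach bimodules
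$X$ with zero right action. For a $C^*$-algebra it means that the product
map $A\pt A\to A$ has a bounded right inverse which is a morphism of left
modules. We call such an inverse a \emph{splitting}, and write $\lambda(A)$
for the infimum of the norms of splittings.

Helemskii \cite{He3} proved that $C_0(\Omega)$ is projective precisely when
$\Omega$ is paracompact. Phillips and Raeburn \cite{PhR} and Lykova
\cite{Ly} showed that $\sigma$-unital $C^*$-algebras are left projective;
Lykova's argument gives $\lambda(A)\le16$ \cite[Theorem 6.9]{CL}. Cushing
and Lykova \cite{CL} brought these results together by studying the algebra
$\A$ defined by a locally trivial continuous field $\UU$ of non-zero
$\sigma$-unital $C^*$-algebras over $\Omega$; see also the thesis
\cite{Cu}. Their main result \cite[Theorem 6.15]{CL} assumes that
$\dim\Omega\le\ell<\infty$. It states that $\Omega$ is paracompact if and
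only if $\A$ is left projective \emph{and} $\UU$ is a disjoint union of
$\sigma$-locally trivial fields. (A field is $\sigma$-locally trivial if its
base has a countable open cover by sets whose closures lie in trivializing
open sets.) Their estimate is $\lambda(\A)\le16\ell^2$.

In this paper we show that, for every locally compact Hausdorff space
$\Omega$ and every such field,
\[
\Omega\text{ is paracompact}\iff\A\text{ is left projective}
\iff\lambda(\A)=1
\]
(Theorem \ref{main}). We deduce this from a criterion which also covers all
continuous fields of non-zero $\sigma$-unital $C^*$-algebras over locally
separable spaces, whether locally trivial or not (Theorem \ref{fields-S}).
For a locally trivial field of arbitrary $C^*$-algebras $A_t$ over a
paracompact space we obtain the formula
$\lambda(\A)=\sup_t\lambda(A_t)$ (Theorem \ref{formula}). Thus, over such
spaces, the necessary condition of \cite[Proposition 3.6]{CL} is
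sufficient.

The method applies to general $C^*$-algebras too. In connection with
$KK$-theory, Choi \cite{Ch} recently introduced para-unital $C^*$-algebras
as a noncommutative counterpart of paracompact spaces. We prove that
$\lambda(A)=1$ if and only if $A\ne\{0\}$ is para-unital (Theorem
\ref{para}). We also prove that a $C^*$-algebra on a separable Hilbert
space is left projective if and only if it has a strictly positive element
(Theorem \ref{separable}). The commutative case of the latter is
\cite[Corollary 6.4]{CL}.

Section \ref{defs} fixes notation. Section \ref{necessary} contains the main
tool, Proposition \ref{key}: the distance to a left ideal preserved by a
splitting, measured by a positive functional, is comparable to a continuous
function of that functional. In Section \ref{topology} we obtain
restrictions on $\Omega$. In Section \ref{sufficient} we construct
splittings and glue them with no loss in the constant. The
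characterizations are assembled in Section \ref{criteria}.

Section \ref{sharp} shows that the remaining hypotheses cannot be deleted.
With large fibres, \emph{every} $\Omega$ carries a locally trivial field of
non-zero $C^*$-algebras whose algebra is left projective, and we find the
exact size of fibre needed. With $\sigma$-unital fibres but without local
triviality, the spaces which occur are those having a point-countable cover
by open $\sigma$-compact sets. Finally, there are left projective
$C^*$-algebras which are not para-unital, with constants arbitrarily close
to $1$. We do not obtain an intrinsic description of the $C^*$-algebras with
$1<\lambda(A)<\infty$.

\section{Definitions and preliminary facts}\label{defs}

The letter $\Omega$ always denotes a locally compact Hausdorff space. Such a
space is paracompact if and only if it is a disjoint union of open
$\sigma$-compact sets \cite[Theorems 5.1.27 and 5.1.30]{En}. For an infinite
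cardinal $\kappa$, we call a set \emph{$\sigma_\kappa$-compact} if it is a
union of at most $\kappa$ compact sets. A cover is \emph{point-countable} if
each point lies in at most countably many of its members.

Let $A$ be a Banach algebra with unitization $A_+=A\oplus_1\CC$, let $\pt$
denote the projective tensor product, and let $\pi$ be the product map. The
algebra $A$ is \emph{left projective} if there is a bounded morphism of left
$A$-modules $\rho:A\to A_+\pt A$ with $\pi\rho=\id$. By
\cite[Proposition IV.2.10(I)]{He4} this holds if and only if
$\HH^2(A,X)=\{0\}$ for every Banach $A$-bimodule $X$ with
$X\cdot A=\{0\}$.

A \emph{splitting} of $A$ is such a morphism $\rho$ with values in $A\pt A$.
The \emph{projectivity constant} $\lambda(A)$ is the infimum of the norms of
splittings, and is $\infty$ if there is none. Clearly $\lambda(A)\ge1$ when
$A\ne\{0\}$. If products span a dense subspace of $A$, as they do when $A$
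has a right approximate identity, then every $\rho$ as above is a splitting.
In that case $A$ is left projective if and only if $\lambda(A)<\infty$.

We shall use the following property of Banach spaces $E$ with the
approximation property, such as Hilbert spaces and $C_0(\RR)$
\cite[Proposition 4.6]{Ry}. For any Banach space $F$ and $v\in E\pt F$,
\begin{equation}\label{AP}
(f\otimes\id)v=0\ \text{ for all }f\in E^*\quad\Longrightarrow\quad v=0.
\end{equation}

Now let $A$ be a $C^*$-algebra with multiplier algebra $M(A)$. Every closed
left ideal $L$ contains an increasing net $(e_\nu)$ of positive contractions
such that $le_\nu\to l$ for $l\in L$ \cite[1.7.3]{Di}. The notation
$(e_\nu)$ will refer to such a net for the ideal under discussion. If $L$ is
generated, as a closed left ideal, by contractions $b_1,b_2,\dots$, then
$h=\sum2^{-n}b_n^*b_n$ satisfies $lh^{1/m}\to l$ for $l\in L$, and
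$L=\overline{Ah}$. A positive element $h$ is \emph{strictly positive} if
$\overline{Ah}=A$, and $A$ is \emph{$\sigma$-unital} if it has such an
element. For a projection $p\in M(A)$, the corner $pAp$ is $\sigma$-unital
if and only if the closed left ideal $Ap$ is countably generated.

\begin{definition}[\cite{Ch}]
A $C^*$-algebra $A$ is \emph{para-unital} if there are mutually orthogonal
projections $p_i\in M(A)$ such that each $p_iAp_i$ is $\sigma$-unital and
$\sum_ip_i=1$ in the strict topology.
\end{definition}

Any $c_0$-direct sum of $\sigma$-unital, or of para-unital, algebras is
para-unital.

\subsection{Continuous fields}
We follow \cite[Chapter 10]{Di} and \cite[Section 2]{CL}. A continuous field
$\UU=\{\Omega,A_t,\Theta\}$ of Banach algebras consists of Banach algebras
$A_t$ and a subalgebra $\Theta\subset\prod_tA_t$ with three properties: its
values are dense in each $A_t$, the function $t\mapsto\|x(t)\|$ is
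continuous for $x\in\Theta$, and $\Theta$ is closed under local uniform
approximation. For fields of $C^*$-algebras, $\Theta$ is also self-adjoint.
The field is \emph{locally trivial} if, over a neighbourhood of each point,
a family of isometric ($*$-)isomorphisms identifies it with the field of all
continuous maps into a fixed algebra.

The \emph{algebra defined by $\UU$}, always denoted by $\A$, consists of the
$x\in\Theta$ which vanish at infinity, with the supremum norm. It is a module
over the bounded continuous functions on $\Omega$. We write
$\tau_t:\A\to A_t$ for evaluation at $t$, which is surjective in the
$C^*$-case. For an open or compact set $Y\subset\Omega$, the algebra defined
by the restricted field is denoted by $\A_Y$.

\begin{lemma}\label{dini}
Let $\UU$ be a continuous field of $C^*$-algebras and let $h\in\A$. If
$h(t)$ is strictly positive in $A_t$ for every $t$, then $h$ is strictly
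positive in $\A$.
\end{lemma}
\begin{proof}
We may assume that $\|h\|\le1$. For $a\in\A$ the functions
$t\mapsto\|a(t)(1-h(t)^{1/m})a(t)^*\|$ lie in $C_0(\Omega)$ and decrease to
zero. By Dini's theorem they do so uniformly, whence $ah^{1/m}\to a$.
\end{proof}

\section{Necessary conditions for a $C^*$-algebra to be left projective}
\label{necessary}

In this section $A$ is a $C^*$-algebra with a splitting $\rho$. For a closed
left ideal $L$, let $q_L:A\to A/L$ be the quotient map. We say that $L$ is
\emph{invariant} (for $\rho$) if $(\id\otimes q_L)\rho$ vanishes on $L$. The
next lemma and the filtration which follows it are modelled on Kaplansky's
decomposition of projective modules \cite{Kap}.

\begin{lemma}\label{closing}
{\rm(i)} The closed linear span of any family of invariant ideals is
invariant.

{\rm(ii)} Given countably many splittings of $A$, every countable subset of
$A$ lies in a countably generated closed left ideal which is invariant for
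all of them.
\end{lemma}
\begin{proof}
The kernel of $(\id\otimes q_L)\rho$ is a closed left ideal, and it increases
with $L$. This gives (i). For (ii), fix for each $a\in A$ and each given
$\rho$ an absolutely convergent expansion $\rho(a)=\sum_nu_n\otimes y_n$.
Enlarge the given set to a countable set $S$ which contains all the $y_n$
attached to each of its elements. If $L$ is generated by $S$, then each of
the kernels contains $S$, and hence $L$.
\end{proof}

Enumerate $A$ as $\{a_\alpha:\alpha<\gamma\}$, choose a countably generated
invariant ideal $M_\alpha$ containing $a_\alpha$, and put
\begin{equation}\label{chain}
L_\alpha=\overline{\textstyle\sum_{\beta<\alpha}M_\beta}
\qquad(\alpha\le\gamma).
\end{equation}
These invariant ideals increase from $\{0\}$ to $A$, and at a limit ordinal
$L_\alpha$ is the closure of the union of its predecessors. The construction
can be carried out for countably many splittings simultaneously.

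Let $Q$ be the weak-$*$ compact set of positive functionals on $A$ of norm at
most $1$. For $\varphi\in Q$ put $\|a\|_\varphi=\varphi(aa^*)^{1/2}$, and let
$j_\varphi:A\to H_\varphi$ be the contraction into the associated Hilbert
space. Observe that $\|ab\|_\varphi\le\|a\|_\varphi\|b\|$ for $b\in M(A)$.
For a closed left ideal $L$ and $a\in A$, define
\begin{align*}
d_\varphi(a,L)&=\inf\{\|a-l\|_\varphi:l\in L\},\\
N_\varphi(a,L)&=\|(j_\varphi\otimes q_L)\rho(a)\|_{H_\varphi\pt(A/L)}.
\end{align*}
For every $l\in L$ we have
\[
d_\varphi(a,L)\le\|a(1-e_\nu)\|_\varphi\le\|a(1-e_\nu)^{1/2}\|_\varphi
\le\|a-l\|_\varphi+\|l(1-e_\nu)^{1/2}\|,
\]
and the last term tends to zero. Therefore
\begin{equation}\label{decrease}
\varphi(a(1-e_\nu)a^*)\ \text{ decreases to }\ d_\varphi(a,L)^2.
\end{equation}

\begin{proposition}\label{key}
Let $L$ be an invariant ideal and let $a\in A$. Then the function
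$\varphi\mapsto N_\varphi(a,L)$ is continuous on $Q$, and
\[
d_\varphi(a,L)\le N_\varphi(a,L)\le\|\rho\|\,d_\varphi(a,L)
\qquad(\varphi\in Q).
\]
\end{proposition}
\begin{proof}
We show that $\varphi\mapsto\|(j_\varphi\otimes\id)v\|$ is continuous for
every $v\in A\pt(A/L)$. Since all $j_\varphi$ are contractions, we may assume
that $v=\sum_{k=1}^nu_k\otimes x_k$. The Gram matrix
$G(\varphi)=(\varphi(u_ku_m^*))_{k,m}$ of the vectors $j_\varphi(u_k)$ is
continuous in $\varphi$. So are the rows $r_k(\varphi)\in\ell^2_n$ of
$G(\varphi)^{1/2}$, and they have the same Gram matrix. Hence there is a
partial isometry $H_\varphi\to\ell^2_n$ which takes $j_\varphi(u_k)$ to
$r_k(\varphi)$ and whose adjoint takes $r_k(\varphi)$ to $j_\varphi(u_k)$.
It follows that
\[
\|(j_\varphi\otimes\id)v\|
=\Big\|\sum_{k=1}^nr_k(\varphi)\otimes x_k\Big\|_{\ell^2_n\pt(A/L)},
\]
which is continuous in $\varphi$.

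For $u,b\in A$ and $l\in L$ we have
$d_\varphi(ub,L)\le\|u(b-l)\|_\varphi\le\|u\|_\varphi\|b-l\|$. Thus
$j_\varphi(u)\otimes q_L(b)\mapsto j_\varphi(ub)+\overline{j_\varphi(L)}$
defines a contraction from $H_\varphi\pt(A/L)$ to
$H_\varphi/\overline{j_\varphi(L)}$. As $\pi\rho(a)=a$, it takes
$(j_\varphi\otimes q_L)\rho(a)$ to the class of $j_\varphi(a)$. This proves
the first inequality.

Let $(z_\mu)$ be a contractive approximate identity of $A$. For $b\in A$ we
have $\rho(b)=\lim_\mu b\cdot\rho(z_\mu)$, and the operator
$x\mapsto j_\varphi(bx)$ has norm at most $\|b\|_\varphi$. Hence
$N_\varphi(b,L)\le\|\rho\|\|b\|_\varphi$. By invariance,
$N_\varphi(a,L)=N_\varphi(a-l,L)\le\|\rho\|\|a-l\|_\varphi$ for all $l\in L$,
which proves the second inequality.
\end{proof}

\begin{corollary}\label{weak-norm}
Let $L$ be an invariant ideal, let $a\in A$, and let $\sigma$ be a
$*$-representation of $A$. If $\sigma(a(1-e_\nu)a^*)\to0$ in the weak
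operator topology, then $\|\sigma(a-ae_\nu)\|\to0$.
\end{corollary}
\begin{proof}
The set $Z=\{\varphi\in Q:d_\varphi(a,L)=0\}$ is closed by Proposition
\ref{key}. By \eqref{decrease} it is convex and contains the functionals
$\langle\sigma(\cdot)\xi,\xi\rangle$ with $\|\xi\|\le1$. Their closed convex
hull is the compact set $Q_\sigma$ of all $\varphi\in Q$ which vanish on
$\ker\sigma$ \cite[3.4.1]{Di}. By Dini's theorem the net in \eqref{decrease}
tends to zero uniformly on $Q_\sigma$. Therefore
$\|\sigma(a-ae_\nu)\|^2\le\|\sigma(a(1-e_\nu)a^*)\|\to0$.
\end{proof}

\begin{proposition}\label{one-para}
If $\lambda(A)=1$, then $A$ is para-unital.
\end{proposition}
\begin{proof}
Take splittings $\rho_n$ with $\|\rho_n\|\to1$, and let $L$ be invariant for
all of them. By Proposition \ref{key}, for each $a\in A$ the function
$\varphi\mapsto d_\varphi(a,L)$ is a uniform limit of continuous functions on
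$Q$. Dini's theorem shows that the convergence in \eqref{decrease} is
uniform, so that $(ae_\nu a^*)$ is a Cauchy net. Since
\[
\|a(e_{\nu'}-e_\nu)\|^2\le\|a(e_{\nu'}-e_\nu)a^*\|\qquad(\nu\le\nu'),
\]
the net $(e_\nu)$ converges strictly to a positive element $p\in M(A)$. We
have $Ap\subset L$ and $lp=l$ for $l\in L$. Hence $p$ is a projection and
$L=Ap$.

Apply this to the chain \eqref{chain}, formed for all the $\rho_n$. We obtain
increasing projections $p_\alpha\in M(A)$ with $L_\alpha=Ap_\alpha$. The
projections $r_\alpha=p_{\alpha+1}-p_\alpha$ are mutually orthogonal. As
$L_\alpha r_\alpha=\{0\}$, the ideal
$Ar_\alpha=L_{\alpha+1}r_\alpha=\overline{M_\alpha r_\alpha}$ is countably
generated, and so $r_\alpha Ar_\alpha$ is $\sigma$-unital. By transfinite
induction, $L_\alpha$ is the closed span of the $Ar_\beta$ with
$\beta<\alpha$. For $\alpha=\gamma$ this shows that $\sum r_\beta=1$
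strictly.
\end{proof}

\section{Topological properties of the base space}\label{topology}

For a closed left ideal $L$ of $\A$, write $L(t)$ for the closure of
$\tau_t(L)$ in $A_t$.

\begin{lemma}\label{open}
Let $\UU$ be a continuous field of $C^*$-algebras, let $L$ be invariant for
a splitting of $\A$, and let $a\in\A$. Then $\{t:a(t)\notin L(t)\}$ is open
and $\sigma$-compact.
\end{lemma}
\begin{proof}
The complement $F$ of this set consists of the points at which
$\|a(t)-a(t)e_\nu(t)\|\to0$. Apply Corollary \ref{weak-norm} to the direct
sum of faithful representations of the $A_t$, $t\in F$. It shows that the
convergence is uniform on $F$. By continuity of the norm functions it is
uniform on $\overline F$, so $F$ is closed. Further, the function
$\operatorname{dist}(a(t),L(t))=\inf_{l\in L}\|a(t)-l(t)\|$ is upper
semicontinuous and at most $\|a(t)\|$. Hence the set on which it is at least
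$1/n$ is compact.
\end{proof}

\begin{definition}\label{defS}
A continuous field of $C^*$-algebras satisfies \emph{condition} (S) if every
point has an open neighbourhood $V$ for which there is a positive $h\in\A$
such that $h(t)$ is strictly positive in $A_t$ for all $t$ in a dense subset
of $V$.
\end{definition}

A field of $\sigma$-unital $C^*$-algebras satisfies (S) in each of the
following cases.
\begin{enumerate}
\item[(a)] The field is locally trivial. Multiply a constant strictly
positive section by a cut-off function.
\item[(b)] The space $\Omega$ is locally separable, for instance locally
metrizable. If $\{t_n\}$ is dense in $V$, take $h=\sum2^{-n}h_n$, where $h_n$
is a positive contraction with $h_n(t_n)$ strictly positive.
\end{enumerate}

\begin{proposition}\label{decomposition}
Let $\UU$ be a continuous field of non-zero $C^*$-algebras which satisfies
{\rm(S)}, and suppose that $\A$ is left projective. Then $\Omega$ is a
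disjoint union of open $\sigma$-compact sets $W_j$ such that each $\A_{W_j}$
is $\sigma$-unital.
\end{proposition}
\begin{proof}
Fix a splitting. For an invariant ideal $L$ put
\[
U(L)=\{t:L(t)\ne\{0\}\},\qquad F(L)=\{t:L(t)=A_t\}.
\]
Then $F(L)\subset U(L)$. The set $U(L)$ is open, and it is $\sigma$-compact
if $L$ is countably generated. The set $F(L)$ is closed by Lemma \ref{open}.

We claim that each $s\in\Omega$ lies in $U(L)$ for a countably generated
invariant ideal $L$ with $U(L)=F(L)$. By Lemma \ref{closing} there is a
countably generated invariant $L^0$ with $s\in U(L^0)$. Given $L^n$, cover
$U(L^n)$ by countably many sets $V$ as in Definition \ref{defS}. Choose a
countably generated invariant $L^{n+1}\supset L^n$ which contains the
corresponding elements $h$. The closed set $F(L^{n+1})$ contains a dense
subset of each $V$, and hence contains $U(L^n)$. The ideal
$L=\overline{\bigcup L^n}$ satisfies
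$U(L)=\bigcup U(L^n)\subset F(L)$, which proves the claim.

Take a well-ordered family $(I_j)$ of such ideals with
$\Omega=\bigcup U(I_j)$. If $L$ is the closed span of any subfamily, then $L$
is invariant, and $U(L)$ is the union of the corresponding sets
$U(I_j)=F(I_j)\subset F(L)$. So this union equals $F(L)$ and is closed.
Consequently the sets
\[
W_j=U(I_j)\setminus\bigcup_{i<j}U(I_i)
\]
are open, closed and $\sigma$-compact, and they partition $\Omega$. A
positive generator of $I_j$ has strictly positive values on $W_j$. By Lemma
\ref{dini}, its restriction is strictly positive in $\A_{W_j}$.
\end{proof}

Without (S), a weaker covering property survives.

\begin{proposition}\label{point-countable}
Let $\UU$ be any continuous field of non-zero $\sigma$-unital $C^*$-algebras,
and suppose that $\A$ is left projective. Then $\Omega$ has a point-countable
cover by open $\sigma$-compact sets.
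\end{proposition}
\begin{proof}
Fix a splitting $\rho$ and a chain \eqref{chain} in $\A$, and put
\[
V_\alpha=\{t:L_{\alpha+1}(t)\ne L_\alpha(t)\}\qquad(\alpha<\gamma).
\]
Lemma \ref{open}, applied to $L_\alpha$ and the generators of $M_\alpha$,
shows that $V_\alpha$ is open and $\sigma$-compact. For each $t$, the least
$\alpha$ with $L_\alpha(t)\ne\{0\}$ is a successor, so these sets cover
$\Omega$.

Fix $t$ and choose $h\in\A$ with $h(t)$ strictly positive. Write
$\rho(h)=\sum u_n\otimes y_n$, and let $Y$ be the closed linear span of the
$y_n$. The operator $R=(\tau_t\otimes\id)\rho$ satisfies
$R(ab)=a(t)\cdot R(b)$. Letting $b$ run through an approximate identity, we
get $\|R(a)\|\le\|\rho\|\|a(t)\|$. Since $A_th(t)$ is dense in $A_t$, the
range of $R$ lies in the closure of $A_t\cdot R(h)$. Therefore
\[
(g\otimes\id)R(a)\in Y\qquad(a\in\A,\ g\in A_t^*).
\]
If $a\in L_{\alpha+1}$, these elements also lie in $L_{\alpha+1}$, by
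invariance.

Suppose that $Y\cap L_{\alpha+1}=Y\cap L_\alpha$, and let
$a\in L_{\alpha+1}$. If $\varphi\in Q$ factors through $\tau_t$, then so does
$fj_\varphi$ for every $f\in H_\varphi^*$. Hence $f\otimes\id$ annihilates
$(j_\varphi\otimes q_{L_\alpha})\rho(a)$. By \eqref{AP} and Proposition
\ref{key}, $d_\varphi(a,L_\alpha)=0$ for all such $\varphi$. Now
\eqref{decrease} and Corollary \ref{weak-norm}, for a faithful representation
of $A_t$, give $a(t)\in L_\alpha(t)$. Thus $t\notin V_\alpha$.

A well-ordered increasing chain of closed subspaces of the separable space
$Y$ has only countably many jumps. So $t$ lies in only countably many
$V_\alpha$.
\end{proof}

For locally trivial fields there is an argument which works for Banach
algebras. It uses the function of two variables from \cite[Section 4]{CL},
which goes back to \cite{He3}.

\begin{proposition}\label{cardinal}
Let $\kappa$ be an infinite cardinal, and let $\UU$ be a locally trivial
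continuous field of non-zero Banach algebras, each having a dense subset of
cardinality at most $\kappa$. If $\A$ is left projective, then $\Omega$ is a
disjoint union of open $\sigma_\kappa$-compact sets.
\end{proposition}
\begin{proof}
We use two facts from \cite[Lemma 3.8 and Proposition 4.2(i)]{CL}: under our
hypotheses $A_t^2\ne\{0\}$ for all $t$, and the function
$(s,t)\mapsto\|(\tau_s\otimes\tau_t)v\|$ is continuous for each
$v\in\A\pt\A$.

Let $\rho:\A\to\A_+\pt\A$ be a module morphism with $\pi\rho=\id$. Note that
$\rho(xy)=x\cdot\rho(y)\in\A\pt\A$. Call $t$ a \emph{successor} of $s$ if
$(\tau_s\otimes\tau_t)\rho(xy)\ne0$ for some $x,y\in\A$. Call a set
\emph{stable} if it contains all successors of its points.

\emph{Stable sets are closed.} Given $t$, choose $x,y\in\A$ with
$x(t)y(t)\ne0$. The tensor $(\tau_t\otimes\tau_t)\rho(xy)$ has product
$x(t)y(t)$ and so is non-zero. By continuity, $t$ is a successor of every
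point in some neighbourhood of $t$. Hence a stable set whose closure contains
$t$ must contain $t$.

\emph{Each point has an open $\sigma$-compact neighbourhood $V$ such that the
successors of points of $V$ lie in a $\sigma_\kappa$-compact set.} Trivialize
the field, with fibre $B$, over an open neighbourhood $U$ of the point.
Choose $V$ and $g\in C_c(U)$ with $g=1$ on $V$, and regard $gb$, for
$b\in B$, as an element of $\A$. For $b$ in a dense subset of $B$ of
cardinality at most $\kappa$, write $\rho(gb)=\sum_nu_{b,n}\otimes y_{b,n}$.
The set $T$ of points at which some $y_{b,n}$ is non-zero is
$\sigma_\kappa$-compact. Let $t\notin T$. The kernel $L$ of
$(\id\otimes\tau_t)\rho$ is a closed left ideal containing $gB$. Let $s\in V$
and $x,y\in\A$, and take $f\in C_c(V)$ with $f(s)=1$. The section $fy$ is a
uniform limit of finite sums $\sum f_kb_k$ with $f_k\in C_c(V)$ and
$b_k\in B$. So $fxy$ is a limit of sums $\sum(f_kx)(gb_k)$ and belongs to
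$L$. Since $(fx)(s)=x(s)$,
\[
(\tau_s\otimes\tau_t)\rho(xy)=(\tau_s\otimes\tau_t)(fx\cdot\rho(y))
=(\tau_s\otimes\tau_t)\rho(fxy)=0.
\]
Thus every successor of $s$ lies in $T$.

Start from one such $V$, cover its successors by at most $\kappa$ further
such sets, and repeat this countably many times. We see that each point lies
in a stable open $\sigma_\kappa$-compact set. Take a well-ordered cover
$(G_j)$ by sets of this kind. Unions of stable sets are stable, hence closed.
Therefore the sets $G_j\setminus\bigcup_{i<j}G_i$ form the required
partition.
\end{proof}

\section{Sufficient conditions for left projectivity}\label{sufficient}

The first two lemmas are variants of
\cite[Proposition IV.2.8 and Theorem II.2.44]{He4}.

\begin{lemma}\label{transfer}
Let $\theta:D\to A$ be a contractive homomorphism of Banach algebras such
that $A\theta(D)$ spans a dense subspace of $A$. Suppose that $D$ has a right
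approximate identity $(z_\mu)$ bounded by $c$ and a splitting $\rho_D$. Then
$A$ has a splitting of norm at most $c\|\rho_D\|$.
\end{lemma}
\begin{proof}
The module morphisms $T_\mu(a)=a\cdot(\theta\otimes\theta)\rho_D(z_\mu)$ have
norm at most $c\|\rho_D\|$, and
\[
T_\mu(a\theta(d))=a\cdot(\theta\otimes\theta)\rho_D(dz_\mu)
\longrightarrow a\cdot(\theta\otimes\theta)\rho_D(d).
\]
The limit has product $a\theta(d)$. By density, $(T_\mu)$ converges pointwise
on $A$ to a splitting.
\end{proof}

\begin{lemma}\label{diagonal}
Let $S_k:E_k\to E$, $1\le k\le n$, be operators between Banach spaces such
that $\|\sum S_kx_k\|\le\max\|x_k\|$ for all $x_k\in E_k$. Then
$\|\sum(S_k\otimes S_k)v_k\|\le\max\|v_k\|$ for all $v_k\in E_k\pt E_k$.
\end{lemma}
\begin{proof}
The unit ball of $E_k\pt E_k$ is the closed convex hull of the tensors
$x\otimes y$ with $\|x\|,\|y\|\le1$. So it is enough to obtain the bound $1$
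when every $v_k$ has this form. That follows from the identity
\begin{equation}\label{signs}
\sum_{k=1}^na_k\otimes b_k=\frac1{2^n}\sum_{\varepsilon\in\{-1,1\}^n}
\Big(\sum_k\varepsilon_ka_k\Big)\otimes\Big(\sum_k\varepsilon_kb_k\Big),
\end{equation}
which holds for any vectors $a_k,b_k$.
\end{proof}

\begin{proposition}\label{para-one}
Every para-unital $C^*$-algebra has a contractive splitting.
\end{proposition}
\begin{proof}
We begin with $C_0(\RR)$. Put $\chi_\xi(s)=e^{i\xi s}$. The Fej\'er measure
$dm(\xi)=(1-\cos\xi)\,d\xi/(\pi\xi^2)$ is a probability measure, and
$\int\chi_\xi(s)\,dm(\xi)=\max\{0,1-|s|\}$. Given $f\in C_c(\RR)$, choose
$g\in C_c(\RR)$ with $0\le g\le1$ and $g=1$ on
$\operatorname{supp}f+[-1,1]$. Define
\[
\rho_0(f)=\int_{\RR}f\chi_\xi\otimes g\chi_{-\xi}\,dm(\xi).
\]
The integrand is a continuous map into $C_0(\RR)\pt C_0(\RR)$ of norm at most
$\|f\|$, so $\|\rho_0(f)\|\le\|f\|$. As a function on $\RR^2$,
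\[
\rho_0(f)(s,t)=f(s)\max\{0,1-|s-t|\}.
\]
By \eqref{AP}, this function determines the tensor. Hence $\rho_0$ does not
depend on $g$, is linear, and extends to a contractive splitting of
$C_0(\RR)$.

Let $D$ be the $c_0$-sum of a family of copies of $C_0(\RR)$, with coordinate
embeddings $S_i$. By Lemma \ref{diagonal}, the map
$(f_i)\mapsto\sum(S_i\otimes S_i)\rho_0(f_i)$, defined on finitely supported
families, extends to a contractive splitting of $D$.

Now let $A$ be para-unital, with projections $p_i$, and let $h_i$ be a
strictly positive contraction in $p_iAp_i$. Define a $*$-homomorphism
$\theta:D\to A$ by $\theta((f_i))=\sum_i(f_i\circ\log)(h_i)$, where
$(f_i\circ\log)(0)=0$. Its range contains each $h_i$, and the ideals
$\overline{Ah_i}=Ap_i$ span a dense subspace of $A$. Lemma \ref{transfer}
completes the proof.
\end{proof}

The dimension of $\Omega$ enters the estimates of \cite{CL} through the order
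of a cover. We avoid this by approximating a partition of unity by an average
of families of functions with disjoint cozero sets.

\begin{proposition}\label{gluing}
Let $\UU$ be any continuous field of Banach algebras over a paracompact space
$\Omega$. Let $(K_\mu)$ be a locally finite family of non-empty compact sets
whose interiors cover $\Omega$. Then
$\lambda(\A)\le\sup_\mu\lambda(\A_{K_\mu})$.
\end{proposition}
\begin{proof}
We may assume that the supremum is finite. Fix a larger number $C$,
splittings $\rho_\mu$ of $\A_{K_\mu}$ with $\|\rho_\mu\|\le C$, and
$0<\varepsilon<1$. Let $(f_\mu)$ be a partition of unity with
$\operatorname{supp}f_\mu$ in the interior of $K_\mu$. Order the indices
linearly and put $F_\mu=\sum_{\nu<\mu}f_\nu$, a continuous function. For each
$t$, the open intervals
\[
I_\mu(t)=\big(F_\mu(t),\,F_\mu(t)+f_\mu(t)\big)\subset[0,1]
\]
are disjoint and have total length $1$.

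Let $n_\mu$ be the finite number of indices $\nu$ with
$K_\nu\cap K_\mu\ne\emptyset$, and put $\delta_\mu=\varepsilon/(2n_\mu)$. If
$t$ lies in exactly $n$ of the sets $K_\mu$, then $n_\mu\ge n$ for each of
them. Hence
\begin{equation}\label{loss}
\sum_{\mu:\,t\in K_\mu}2\delta_\mu\le\varepsilon\qquad(t\in\Omega).
\end{equation}
For $0\le r\le1$ define
\[
g_{\mu,r}(t)=\min\big\{1,\ \delta_\mu^{-1}
\operatorname{dist}(r,\RR\setminus I_\mu(t))\big\}.
\]
This function is continuous and vanishes wherever $f_\mu$ does. The map
$r\mapsto g_{\mu,r}$ is Lipschitz for the supremum norm. For fixed $r$ and
$t$, at most one of the numbers $g_{\mu,r}(t)$ is non-zero. Moreover,
\[
f_\mu(t)-2\delta_\mu\le\int_0^1g_{\mu,r}(t)^2\,dr\le f_\mu(t).
\]
By \eqref{loss}, the continuous function
$w=\sum_\mu\int_0^1g_{\mu,r}^2\,dr$ satisfies $1-\varepsilon\le w\le1$.

Let $S_{\mu,r}:\A_{K_\mu}\to\A$ be multiplication by $g_{\mu,r}$ followed by
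extension by zero. For $a\in\A$ with compact support, put
\[
T(a)=\int_0^1\sum_\mu(S_{\mu,r}\otimes S_{\mu,r})\,
\rho_\mu(a|_{K_\mu})\,dr.
\]
Only finitely many of the restrictions $a|_{K_\mu}$ are non-zero, so the
integrand is norm continuous. By Lemma \ref{diagonal} its norm is at most
$C\|a\|$. Thus $T$ extends to an operator $\A\to\A\pt\A$ with $\|T\|\le C$.
It is a module morphism, because $S_{\mu,r}(b|_{K_\mu}x)=bS_{\mu,r}(x)$, and
it satisfies $\pi T(a)=wa$. Therefore $a\mapsto T(a/w)$ is a splitting of
norm at most $C/(1-\varepsilon)$.
\end{proof}

\begin{theorem}\label{formula}
Let $\UU$ be a locally trivial continuous field of Banach algebras over a
paracompact space $\Omega$. Suppose that every $A_t$ has a right approximate
identity bounded by a fixed number $c$. Then
\[
\sup_{t\in\Omega}\lambda(A_t)\le\lambda(\A)\le
c\,\sup_{t\in\Omega}\lambda(A_t).
\]
In particular, $\lambda(\A)=\sup_t\lambda(A_t)$ for every locally trivial
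field of $C^*$-algebras over $\Omega$.
\end{theorem}
\begin{proof}
The first inequality is contained in the proof of
\cite[Proposition 3.6]{CL}: if $\rho$ is a splitting of $\A$, and $f$ is a
cut-off function in a trivializing neighbourhood of $t$ with
$0\le f\le1=f(t)$, then $b\mapsto(\tau_t\otimes\tau_t)\rho(fb)$ is a
splitting of $A_t$.

For the second, choose $(K_\mu)$ as in Proposition \ref{gluing} with each
$K_\mu$ inside a trivializing set. Then $\A_{K_\mu}\cong C(K_\mu,A_t)$ for
$t\in K_\mu$. Lemma \ref{transfer}, applied to the embedding of $A_t$ as the
constant functions, gives $\lambda(\A_{K_\mu})\le c\lambda(A_t)$. Now apply
Proposition \ref{gluing}.
\end{proof}

\begin{corollary}
Let $\UU$ be a locally trivial continuous field of non-zero separable Banach
algebras having uniformly bounded right approximate identities. Then $\A$ is
left projective if and only if $\Omega$ is paracompact and
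$\sup_t\lambda(A_t)<\infty$.
\end{corollary}
\begin{proof}
Products span a dense subspace of each fibre and hence, by a partition of
unity, of $\A$. So the result follows from Proposition \ref{cardinal} with
$\kappa=\aleph_0$ and Theorem \ref{formula}.
\end{proof}

\section{Left projectivity of $C^*$-algebras and of their continuous fields}
\label{criteria}

\begin{theorem}\label{para}
For a non-zero $C^*$-algebra $A$, the following are equivalent:

{\rm(i)} $\lambda(A)=1$;

{\rm(ii)} $A$ has a splitting of norm $1$;

{\rm(iii)} $A$ is para-unital.
\end{theorem}
\begin{proof}
Proposition \ref{one-para} gives (i) $\Rightarrow$ (iii), Proposition
\ref{para-one} gives (iii) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (i) is
clear.
\end{proof}

\begin{theorem}\label{separable}
Let $A\subset\B(H)$ be a $C^*$-algebra on a separable Hilbert space $H$. Then
$A$ is left projective if and only if it has a strictly positive element.
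\end{theorem}
\begin{proof}
Sufficiency is known \cite{PhR,Ly}, and is a case of Proposition
\ref{para-one}. Suppose that $A$ has a splitting. We may assume that $A$ acts
non-degenerately. As $H$ is separable, there is a countable set $S\subset A$
such that the vectors $s^*\xi$, with $s\in S$ and $\xi\in H$, span a dense
subspace. Let $L\supset S$ be a countably generated invariant ideal. Since
$e_\nu s^*\to s^*$ for $s\in S$, we have $e_\nu\to1$ strongly. By Corollary
\ref{weak-norm}, $ae_\nu\to a$ for all $a\in A$. Hence $A=L$ is countably
generated, that is, $\sigma$-unital.
\end{proof}

\begin{theorem}\label{fields-S}
Let $\UU=\{\Omega,A_t,\Theta\}$ be a continuous field of non-zero
$C^*$-algebras which satisfies {\rm(S)}; for example, let $\Omega$ be locally
separable and let every $A_t$ be $\sigma$-unital. The following are
equivalent:

{\rm(i)} $\A$ is left projective;

{\rm(ii)} $\A$ has a contractive splitting;

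{\rm(iii)} $\Omega$ is a disjoint union of open sets $W_j$ such that each
$\A_{W_j}$ is $\sigma$-unital;

{\rm(iv)} $\Omega$ is paracompact, and there is $h\in\Theta$ such that $h(t)$
is strictly positive in $A_t$ for every $t$.
\end{theorem}
\begin{proof}
Proposition \ref{decomposition} gives (i) $\Rightarrow$ (iii). Under (iii),
$\A$ is the $c_0$-sum of the $\A_{W_j}$ and so is para-unital. Thus
(iii) $\Rightarrow$ (ii) by Proposition \ref{para-one}, and
(ii) $\Rightarrow$ (i) is clear.

Assume (iii), and let $h_j$ be strictly positive in $\A_{W_j}$. Its values
are strictly positive, hence non-zero, and it vanishes at infinity. So each
$W_j$ is $\sigma$-compact and $\Omega$ is paracompact. The section equal to
$h_j$ on $W_j$ is as required in (iv).

Assume (iv). Partition $\Omega$ into open $\sigma$-compact sets $W_j$, and
choose $f_j\in C_0(W_j)$ with $f_j>0$ everywhere. By Lemma \ref{dini}, the
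section $t\mapsto f_j(t)h(t)/(1+\|h(t)\|)$ is strictly positive in
$\A_{W_j}$. This gives (iii).
\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be any locally compact Hausdorff space, and let $\A$ be defined
by a locally trivial continuous field of non-zero $\sigma$-unital
$C^*$-algebras over $\Omega$. The following are equivalent:

{\rm(i)} $\Omega$ is paracompact;

{\rm(ii)} $\A$ is left projective;

{\rm(iii)} $\A$ has a contractive splitting;

{\rm(iv)} $\A$ is a $c_0$-direct sum of $\sigma$-unital $C^*$-algebras;

{\rm(v)} $\HH^2(\A,X)=\{0\}$ whenever $X$ is a Banach $\A$-bimodule with
$X\cdot\A=\{0\}$.
\end{theorem}
\begin{proof}
The field satisfies (S), so (ii) $\Rightarrow$ (i) by Theorem \ref{fields-S}.
Assume (i). Take a locally finite partition of unity $(f_\mu)$ with supports
in trivializing open sets, and a constant strictly positive section $h_\mu$
over each of these sets. Then $\sum f_\mu h_\mu$ belongs to $\Theta$ and has
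strictly positive values. Theorem \ref{fields-S} now gives (iv). Proposition
\ref{para-one} gives (iv) $\Rightarrow$ (iii), and (iii) $\Rightarrow$ (ii)
is clear. The equivalence of (ii) and (v) was recalled in Section \ref{defs}.
\end{proof}

\section{Fields with large fibres and fields which are not locally trivial}
\label{sharp}

If the fibres are not $\sigma$-unital, paracompactness does not imply left
projectivity, even when $\Omega$ is a point. The next theorem shows that the
converse fails as well, and measures the failure exactly.

\begin{theorem}\label{large}
For a locally compact Hausdorff space $\Omega$ and an infinite cardinal
$\kappa$, the following are equivalent:

{\rm(i)} $\Omega$ is a disjoint union of open $\sigma_\kappa$-compact sets;

{\rm(ii)} some locally trivial continuous field of $C^*$-algebras over
$\Omega$, with fibres isomorphic to the algebra $\K(\ell^2(\kappa))$ of
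compact operators, defines an algebra with a contractive splitting;

{\rm(iii)} some locally trivial continuous field over $\Omega$ of non-zero
Banach algebras of density character at most $\kappa$ defines a left
projective algebra.
\end{theorem}
\begin{proof}
Clearly (ii) $\Rightarrow$ (iii), and (iii) $\Rightarrow$ (i) is Proposition
\ref{cardinal}. For (i) $\Rightarrow$ (ii) it suffices, by Proposition
\ref{para-one}, to construct a field with the stated fibres whose algebra is
para-unital. We may work on each piece separately, so let $\Omega$ be
$\sigma_\kappa$-compact. Cover it by at most $\kappa$ open $\sigma$-compact
sets, and list them as $(U_i)_{i\in I}$ with each set repeated $\kappa$
times. Then $|I|=\kappa$. Put
\[
H_t=\ell^2(\{i:t\in U_i\}),\qquad A_t=\K(H_t)\subset\K(\ell^2(I)).
\]
Let $\Theta$ consist of the norm continuous maps $x:\Omega\to\K(\ell^2(I))$
with $x(t)\in A_t$ for all $t$. Denote the matrix units by $e_{ik}$. The
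values of the sections $fe_{ik}$, $f\in C_c(U_i\cap U_k)$, span a dense
subspace of each fibre, so we have a continuous field. The constant
projections $e_{ii}$ are multipliers of $\A$, and
$e_{ii}\A e_{ii}\cong C_0(U_i)$ is $\sigma$-unital. They sum strictly to $1$,
because each element of $\A$ has relatively compact range in
$\K(\ell^2(I))$. Thus $\A$ is para-unital.

It remains to prove local triviality. Each point has a compact neighbourhood
$K$ inside some $U_{i_0}$. Consider the Hilbert $C(K)$-module
\[
E=\{\xi\in C(K,\ell^2(I)):\xi(t)\in H_t\text{ for all }t\in K\}
=\bigoplus_{i\in I}C_0(U_i\cap K).
\]
Every summand is countably generated, and $\kappa$ of them equal $C(K)$.
Partition $I$ into $\kappa$ countable blocks, each containing infinitely many
indices of the latter kind. Kasparov's stabilization theorem
\cite[Theorem 2]{Kas} says that $F\oplus C(K,\ell^2)\cong C(K,\ell^2)$ for
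every countably generated Hilbert $C(K)$-module $F$. Applying it to each
block, we obtain a unitary module map of $E$ onto $C(K,\ell^2(\kappa))$. This
map induces unitaries $u_t:H_t\to\ell^2(\kappa)$ for $t\in K$. The algebra
$\A_K$ is the closed span of the sections $fe_{ik}$ with
$f\in C_0(U_i\cap U_k\cap K)$, and hence of the sections
$t\mapsto\langle\,\cdot\,,\eta(t)\rangle\xi(t)$ with $\xi,\eta\in E$.
Therefore conjugation by $(u_t)$ carries $\A_K$ onto
$C(K,\K(\ell^2(\kappa)))$.
\end{proof}

Every $\Omega$ satisfies (i) for some $\kappa$. For instance, the
non-paracompact space $[0,\omega_1)$ carries a locally trivial field with
fibre $\K(\ell^2(\aleph_1))$ whose algebra is left projective.

We next keep the fibres $\sigma$-unital and drop local triviality.

\begin{theorem}
A locally compact Hausdorff space $\Omega$ carries a continuous field of
non-zero $\sigma$-unital $C^*$-algebras which defines a left projective
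algebra if and only if $\Omega$ has a point-countable cover by open
$\sigma$-compact sets.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{point-countable}. Given such a cover
$(V_i)_{i\in I}$, put $A_t=c_0(\{i:t\in V_i\})$, and let $\Theta$ consist of
the continuous maps $x:\Omega\to c_0(I)$ with $x(t)\in A_t$ for all $t$. This
is a continuous field with non-zero separable fibres. Its algebra is the
$c_0$-sum of the $\sigma$-unital algebras $C_0(V_i)$, which is left
projective by Proposition \ref{para-one}.
\end{proof}

\begin{example}
Let $\Omega=[0,\omega_1]$. The algebra $C(\Omega)\oplus C_0([0,\omega_1))$ is
defined by a continuous field over this compact space, with fibres $\CC^2$
for $t<\omega_1$ and $\CC$ at $\omega_1$. It is commutative and its spectrum
is not paracompact, so it is not left projective \cite[Theorem 4]{He3}. Hence
the implication (i) $\Rightarrow$ (ii) of Theorem \ref{main} fails without
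local triviality.
\end{example}

Our last example shows that (ii) $\Rightarrow$ (i) also fails without local
triviality. It shows in addition that the condition $\lambda(A)=1$ in Theorem
\ref{para} cannot be relaxed to $\lambda(A)\le1+\varepsilon$ for any
$\varepsilon>0$.

\begin{example}
For each $0<c<1$ there is a continuous field with fibres $\CC$ and
$M_2(\CC)$, over a non-paracompact space, such that
\begin{equation}\label{bounds}
\frac1{\sqrt{1-c^2}}\le\lambda(\A)\le\frac{(1+c)^2}{\sqrt{1-c^2}}.
\end{equation}
In particular, $\A$ is left projective but not para-unital.
\end{example}
\begin{proof}
Let $\Gamma$ be an uncountable set, and let $\Omega\subset\{0,1\}^\Gamma$ be
the space of subsets of $\Gamma$ with one or two elements. Pairs are isolated
points. The set $U_\alpha=\{t:\alpha\in t\}$ is compact and open, and
$\{\alpha\}$ is its only non-isolated point. The closure of the union of any
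infinite sequence of distinct sets $U_\alpha$ contains all singletons, and
the singletons form an uncountable closed discrete set. So this
$\sigma$-compact union lies in no closed $\sigma$-compact set, and $\Omega$
is not paracompact.

Let $H_t$ be a Hilbert space with a basis of unit vectors $\xi_\alpha(t)$,
$\alpha\in t$, where
$\langle\xi_\alpha(t),\xi_\beta(t)\rangle=c$ for $\alpha\ne\beta$. Put
$A_t=\B(H_t)$. For $\alpha\in t$, let $p_\alpha(t)$ be the orthogonal
projection onto $\CC\xi_\alpha(t)$, and let $x_\alpha(t)$ be the adjoint of
the idempotent $\sum_\beta z_\beta\xi_\beta(t)\mapsto z_\alpha\xi_\alpha(t)$.
For $\alpha\notin t$ put $p_\alpha(t)=x_\alpha(t)=0$. Pointwise on $\Omega$,
\begin{equation}\label{relations}
\sum_\alpha x_\alpha=1,\qquad x_\alpha p_\alpha=x_\alpha,\qquad
p_\beta x_\alpha=\delta_{\alpha\beta}\,p_\beta.
\end{equation}
Identify $A_{\{\alpha\}}$ with $\CC$. Let $\Theta$ consist of the sections
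$a$ such that $\|a(t)-a(\{\alpha\})p_\alpha(t)\|\to0$ as $t\to\{\alpha\}$,
for every $\alpha$. This defines a continuous field of $C^*$-algebras. The
$p_\alpha$, together with the sections supported on finitely many pairs, span
a subalgebra $\A_0$ of $\A$. It is dense: after subtracting a finite
combination of the $p_\alpha$, a compactly supported element of $\A$ vanishes
at all singletons, and then its norm exceeds any given positive number at
only finitely many pairs.

For $a\in\A_0$, the sections $ax_\alpha$ belong to $\A_0$ and only finitely
many of them are non-zero. By \eqref{relations},
\[
\rho_0(a)=\sum_\alpha ax_\alpha\otimes p_\alpha
\]
is an $\A_0$-module morphism with $\pi\rho_0(a)=a$. The Gram matrix of the
basis of $H_t$ has spectrum in $[1-c,1+c]$. Hence, for all finite sums and
all choices of signs,
\[
\Big\|\sum\pm x_\alpha(t)\Big\|\le\sqrt{\frac{1+c}{1-c}},\qquad
\Big\|\sum\pm p_\alpha(t)\Big\|\le1+c.
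\]
By \eqref{signs}, $\rho_0$ extends to a splitting of $\A$ which gives the
upper bound in \eqref{bounds}.

Now let $\rho$ be any splitting of $\A$. For $S\subset\Gamma$, let $L_S$ be
the closed left ideal generated by the $p_\alpha$, $\alpha\in S$. As
$a=\sum(ax_\alpha)p_\alpha$ for $a\in\A_0$, we have $L_\Gamma=\A$. So every
countably generated closed left ideal lies in some $L_S$ with $S$ countable.
Using this fact and Lemma \ref{closing}(ii) alternately, and then Lemma
\ref{closing}(i), we find a countably infinite $S$ such that $L=L_S$ is
invariant for $\rho$.

Choose $\beta\notin S$ and distinct $\alpha_n\in S$, and put
$t_n=\{\alpha_n,\beta\}$. The states
$\varphi_n(a)=\langle a(t_n)\xi_\beta(t_n),\xi_\beta(t_n)\rangle$ converge
weak-$*$ to the character $\varphi(a)=a(\{\beta\})$. This character vanishes
on $L$, so $d_\varphi(p_\beta,L)=1$. On the other hand
$p_\beta p_{\alpha_n}\in L$, and so
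\[
d_{\varphi_n}(p_\beta,L)^2\le
\varphi_n\big(p_\beta(1-p_{\alpha_n})p_\beta\big)=1-c^2.
\]
By Proposition \ref{key},
\[
1\le N_\varphi(p_\beta,L)=\lim_nN_{\varphi_n}(p_\beta,L)
\le\|\rho\|\sqrt{1-c^2}.
\]
This is the lower bound in \eqref{bounds}. By Theorem \ref{para}, $\A$ is not
para-unital.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} I. Choi. Analytic Kasparov product for non-separable
$C^*$-algebras. arXiv:2610.40351 (2026).

\bibitem{Cu} D. Cushing. \textit{Homological properties of Banach and
$C^*$-algebras of continuous fields}. PhD thesis, Newcastle University, 2015.

\bibitem{CL} D. Cushing and Z. A. Lykova. Projectivity of Banach and
$C^*$-algebras of continuous fields. arXiv:1104.4935 (2011).

\bibitem{Di} J. Dixmier. \textit{Les $C^*$-alg\`ebres et leurs
repr\'esentations}. Gauthier-Villars, Paris, 1969.

\bibitem{En} R. Engelking. \textit{General Topology}. Heldermann, Berlin,
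1989.

\bibitem{He3} A. Ya. Helemskii. A description of relatively projective ideals
in the algebras $C(\Omega)$. \textit{Dokl. Akad. Nauk SSSR} \textbf{195}
(1970), 1286--1289.

\bibitem{He4} A. Ya. Helemskii. \textit{The Homology of Banach and
Topological Algebras}. Kluwer, Dordrecht, 1989.

\bibitem{Kap} I. Kaplansky. Projective modules. \textit{Ann. of Math.} (2)
\textbf{68} (1958), 372--377.

\bibitem{Kas} G. G. Kasparov. Hilbert $C^*$-modules: theorems of Stinespring
and Voiculescu. \textit{J. Operator Theory} \textbf{4} (1980), 133--150.

\bibitem{Ly} Z. A. Lykova. On homological characteristics of operator
algebras. \textit{Moscow Univ. Math. Bull.} \textbf{41} (1986), 10--15.

\bibitem{PhR} J. Phillips and I. Raeburn. Central cohomology of
$C^*$-algebras. \textit{J. London Math. Soc.} (2) \textbf{28} (1983),
363--375.

\bibitem{Ry} R. A. Ryan. \textit{Introduction to Tensor Products of Banach
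Spaces}. Springer, London, 2002.

\end{thebibliography}
\end{document}
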